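\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\etal{{\em et al.}}
\def\Ot{\widetilde{O}}
\def\Ledger{\mathcal{L}}

\begin{document}
\pagestyle{plain}

\title{Dynamic Range Majority with Logarithmic Updates\\ for All Thresholds at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A range $\alpha$-majority query on $n$ coloured points on a line asks
for the colours whose share of the points in a given interval exceeds
$\alpha$. Elmasry, He, Munro and Nicholson gave a linear space dynamic
data structure for a fixed $\alpha$, with $O((\lg n)/\alpha)$ query
time and amortized update time. We remove $\alpha$ from the update
time, and speed up queries as well. Our data structure is
deterministic, occupies $O(n)$ words, and is updated in $O(\lg n)$
amortized time. It accepts any $\alpha\in(0,1)$ as part of the query,
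and reports the $\alpha$-majorities with their exact frequencies in
$O(\lg n+(\lg\lg n)/\alpha)$ worst case time. Both $\lg n$ terms are
optimal if coordinates can only be compared. For integer coordinates
we obtain $O(\lg n/\lg\lg n)$ amortized update time with
$O(\lg n/\lg\lg n+(\lg^{\varepsilon}n)/\alpha)$ query time, for any
constant $\varepsilon>0$. We also remove $\alpha$ from the update time
for points in higher dimensions and for dynamic arrays.
\end{abstract}

\section{Introduction}

A natural way to summarize the records whose keys lie in a range is to
list the categories that are frequent among them. If keys are viewed
as points and categories as colours, this is the \emph{range
$\alpha$-majority problem}. We study the version in which the records
change over time.

Let $S$ be a set of $n$ distinct points on the real line, each with a
colour. We want to support three operations:
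\begin{itemize}
\item $\textsc{Query}([a,b],\alpha)$: With $m=|S\cap[a,b]|$ and
  $\alpha\in(0,1)$, report every colour that has more than $\alpha m$
  points in $[a,b]$. These colours are the \emph{$\alpha$-majorities}
  of $[a,b]$.
\item $\textsc{Insert}(p,c)$: Add the point $p$ to $S$ and give it
  colour $c$.
\item $\textsc{Delete}(p)$: Take the point $p$ out of $S$.
\end{itemize}
A query can have nearly $1/\alpha$ answers, so its cost has to depend
on $\alpha$. There is no such reason for an update, which concerns one
colour only. Nevertheless, the known structures with $O((\lg
n)/\alpha)$ query time pay the factor $1/\alpha$ for updates too.

\subsection{Previous Work}

\paragraph{Dynamic Range $\alpha$-Majority:}
Karpinski and Nekrich~\cite{KN08} obtained $O((\lg n)/\alpha)$ query
and amortized update time\footnote{Here $\lg$ is the logarithm to base
$2$.} in $O((n\lg n)/\alpha)$ space, for $\alpha$ fixed in advance.
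The main theorem of Elmasry, He, Munro and
Nicholson~\cite[Theorem~1]{EHMN16} achieves the same times in $O(n)$
space. Those authors also reduced the query time to $O(\lg
n/(\alpha\lg\lg n))$ for integer coordinates, and treated arrays and
higher dimensions. For arrays, Gagie, He and Navarro~\cite{GHN20}
obtained this query time in compressed space. Their structure is built
for a threshold $\alpha_0$, accepts any $\alpha\ge\alpha_0$ in a
query, and has $O((\lg n)/\alpha_0)$ amortized update time.

Arbitrary thresholds can be handled more slowly. Navarro, Nekrich and
Russo~\cite{NNR13} noted that $O(1/\alpha)$ range selection queries
find a superset of the answer. With the dynamic selection structure of
He, Munro and Nicholson~\cite{HMN11}, this gives $O((\lg n/\lg\lg
n)^2)$ amortized update time, and $1/\alpha$ times as much per query.

\paragraph{The Static Problem:}
For a static array, $O(1/\alpha)$ query time was achieved by
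Durocher~\etal~\cite{DHMNS13}. Belazzougui~\etal~\cite{BGMNN21} achieved
it in linear space with $\alpha$ given in the query.

\paragraph{Lower Bounds:}
A query on $[x,x]$ tests whether $x\in S$. So, if coordinates can only
be compared, a query needs $\Omega(\lg n)$ time. Moreover, by the
trade-off of Borodin~\etal~\cite{BGLY81}, testing membership with
$n^{1-\Omega(1)}$ comparisons requires $\Omega(n\lg n)$ comparisons in
preprocessing, which is $\Omega(\lg n)$ per insertion. For integer
coordinates, constant $\alpha$ and $\Theta(\lg n)$-bit words, a bound
of Husfeldt and Rauhe~\cite{HR03} shows that polylogarithmic update
time forces $\Omega(\lg n/\lg\lg n)$ query time;
see~\cite[Lemma~1]{EHMN16}.

\paragraph{Techniques That We Borrow:}
Like~\cite{KN08,EHMN16}, we maintain candidate colours lazily and
verify them by counting. Taking the candidates from a tree node and
its neighbours follows~\cite{DHMNS13,GHN20}. El-Zein~\etal~\cite{EHMNS19}
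approximate the range mode by searching for runs of occurrences of a
colour that are contained in the query range, and we use this idea for
small thresholds. Splitting a counter into a large, rarely changed
part and a small, packed part goes back to Dietz~\cite{D89}. Lazily
refreshed counters in nodes of high degree appear in approximate range
counting~\cite{N09}. Buffers of short messages packed into a word are
from Chan and P\u{a}tra\c{s}cu~\cite{CP10}. Our tree is balanced by the
density rule of Itai, Konheim and Rodeh~\cite{IKR81}.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, improves the main theorem
of~\cite{EHMN16} in three respects while keeping linear space. The
update time drops from $O((\lg n)/\alpha)$ to $O(\lg n)$, which is
optimal for comparisons. The query time drops from $O((\lg n)/\alpha)$
to $O(\lg n+(\lg\lg n)/\alpha)$. Finally, one structure serves every
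$\alpha$. Table~\ref{tab:results} also lists our bounds for integer
coordinates. With the first of them, all operations take $O(\lg
n/\lg\lg n)$ time as long as $1/\alpha\le\lg^{1-2\varepsilon}n$, which
is the lower bound for queries with constant $\alpha$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Source & Input & Space & Query & Update & Threshold\\
\hline
\cite{EHMN16} & points & $O(n)$ & $O(\frac{\lg n}{\alpha})$ & $O(\frac{\lg n}{\alpha})$ & fixed\\
\cite{EHMN16} & integers & $O(n)$ & $O(\frac{\lg n}{\alpha\lg\lg n})$ & $O(\frac{\lg n}{\alpha})$ & fixed\\
\cite{GHN20} & array & compressed & $O(\frac{\lg n}{\alpha\lg\lg n})$ & $O(\frac{\lg n}{\alpha_0})$ & $\alpha\ge\alpha_0$\\
\cite{NNR13,HMN11} & points & $O(n)$ & $O(\frac{1}{\alpha}(\frac{\lg n}{\lg\lg n})^2)$ & $O((\frac{\lg n}{\lg\lg n})^2)$ & any\\
\hline
Thms.~\ref{thm:main}, \ref{thm:array} & points, array & $O(n)$ & $O(\lg n+\frac{\lg\lg n}{\alpha})$ & $O(\lg n)$ & any\\
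Thm.~\ref{thm:int} & integers & $O(n)$ & $O(\frac{\lg n}{\lg\lg n}+\frac{\lg^{\varepsilon}n}{\alpha})$ & $O(\frac{\lg n}{\lg\lg n})$ & any\\
Thm.~\ref{thm:int} & integers & $O(n)$ & $O(\lg n+\frac{(\lg\lg n)^2}{\alpha})$ & $O(\frac{\lg n}{\lg\lg n})$ & any\\
Thm.~\ref{thm:int} & integers & $O(n)$ & $O(\frac{\lg n}{\lg\lg n}+\frac{\lg\lg n}{\alpha})$ & $O(\lg^{1+\varepsilon}n)$ & any\\
\hline
\end{tabular}
\smallskip
\caption{\label{tab:results}Earlier and new bounds in one dimension.
Update times are amortized, and $\varepsilon>0$ is any constant.}
\end{table}

The main difficulty is to have fast queries and fast updates together.
To verify $1/\alpha$ candidates in much less than $\lg n$ time each, we
pack their counters into words and add them in parallel. But the set
of candidates depends on the length of the query range. One counter
may thus be needed in $\Theta(\lg n)$ different packings, and an update
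changes a counter on every level of a tree. We get around this by
separating two kinds of colours at each node. Colours that are
candidates for many range lengths are few, so they can share one
packing that queries of all these lengths read. Every other colour
occurs in few packings, and these are updated through buffers, many at
a time. All remaining maintenance is arranged to be so rare that
polylogarithmic overhead does not matter.

\paragraph{Road Map:}
Section~\ref{sec:line} proves a general trade-off in one dimension and
derives the main result from it. Section~\ref{sec:int} applies the
trade-off to integer coordinates. Sections~\ref{sec:dim}
and~\ref{sec:array} deal with higher dimensions and with arrays.

\paragraph{Assumptions About the Model:}
We use a word RAM with $\Omega(\lg n)$-bit words, and measure space in
words. Outside Section~\ref{sec:int}, coordinates and colours are only
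copied and compared, in constant time. We assume that $\lfloor\alpha
m\rfloor$ can be computed in constant time. All our structures are
deterministic, and all query times are worst case.

\section{\label{sec:line}A Dynamic Data Structure for Points on a Line}

We answer \emph{threshold queries}. Given a range $[a,b]$ containing
$m$ points and an integer $1\le t\le m$, such a query reports each
colour with at least $t$ points in $[a,b]$, together with its number of
points there. An $\alpha$-majority query is the case
$t=\lfloor\alpha m\rfloor+1$, in which $m/t<1/\alpha$.

We divide time into \emph{phases}. A phase that starts with $N$ points
builds everything from scratch and lasts for $\lfloor N/4\rfloor$
updates. We may assume that $N$ exceeds a suitable constant. Let
$\lambda=\lceil\lg N\rceil$. We use two standard linear space
structures, each holding $O(N)$ objects:
\begin{itemize}
\item An \emph{ordered set} stores keys, and answers predecessor, rank
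  and selection queries in $O(\tau)$ time.
\item An \emph{interval set} stores intervals, and lists the $k$ of
  them that are contained in a given interval in $O(\tau+k)$ time.
\end{itemize}
Both support insertions and deletions in $O(\tau)$ amortized time.
Balanced search trees and priority search trees~\cite{M85} give
$\tau=\lambda$. With Section~\ref{sec:int} in mind, we only assume that
$\lambda/\lg\lambda\le\tau\le\lambda$.

The trade-off has two integer parameters, $2\le f\le\lambda^{1/4}$ and
$1\le\mu\le\lambda$. We put
\[
\delta=\lceil\lg\lambda/\lg f\rceil \qquad\text{and}\qquad
\rho=\lg\lambda+\lambda/\mu \enspace .
\]
The main result uses $f=2$ and $\mu=\lfloor\lambda/\lg\lambda\rfloor$.

Finally, let $P$ be the least power of two with $P\ge\lambda^{C}$, for a
constant $C\ge2$ that is chosen in Lemma~\ref{lem:update}. We write
$\Ot(x)$ for $O(x\lambda^{\kappa})$, where the exponent $\kappa$ is an
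absolute constant that \emph{does not depend on $C$}. Note that $\lg
P=O(\lg\lambda)$.

\subsection{Chunks and Small Thresholds}

We keep $S$ in an ordered set and in a sorted linked list. Each colour
has a header, which an update finds through an ordered set of colours.
The header holds an ordered set of the points of that colour. It also
has a few scratch fields, so that a query can collect information by
colour in constant time per item.

\begin{definition}
An \emph{$s$-partition} of an interval, for a colour $c$, divides it
into parts of the form $[x,y)$, where infinite ends are allowed. Each
part has at most $5s$ points of colour $c$, and it has at least $s$ of
them unless it is the only part.
\end{definition}

An interval with at least $2s-1$ points of colour $c$ can be cut, at
coordinates of such points, into parts that have between $2s-1$ and
$4s$ of them. We create an $s$-partition in this way, or as a single
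part if there are fewer points. When a part becomes too large we cut
it in the same way. When it becomes too small we join it to a
neighbour and cut the union. Such a \emph{repair} replaces at most two
parts by $O(1)$ parts, and the part that caused it has received at
least $s$ updates since its creation.

For each colour we maintain a $P$-partition of the whole line, whose
parts are the \emph{chunks} of that colour. For each chunk and each
power of two $s\le P$ we maintain an $s$-partition of the chunk, whose
parts are called \emph{$s$-blocks}. A bounded chunk has at least $P$
points of its colour. Hence a bounded $s$-block has at least $s$, even
if it is the only $s$-block of its chunk.

The chunks of a colour form a doubly linked list, and their endpoints
are kept in an ordered set. A chunk has two balanced search trees of
size $O(P)$. One holds its points, with subtree sizes. The other holds
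the pairs $(s,x)$ such that its $s$-partition cuts it at $x$. For each
$s$, the bounded $s$-blocks of all colours are stored in one interval
set, with pointers to their chunks and headers.

Suppose that we are given a chunk of $c$ that meets an interval $J$,
and that $J$ has $k$ points of colour $c$. By walking along the list
and searching in two chunks, we can count the points of colour $c$ in
$J$, or in any subinterval of $J$, in time
\begin{equation}\label{eq:walk}
O(\lg\lambda+k/P)\enspace .
\end{equation}

\begin{lemma}\label{lem:small}
These structures occupy $O(N)$ space, can be built in $O(N\tau)$ time,
and can be updated in $O(\tau)$ amortized time. A phase has $O(N/P)$
repairs of chunks. A threshold query with $t\le20P$ takes
$O(\tau+(m/t)\lg\lambda)$ time.
\end{lemma}

\begin{proof}
For each $s$ there are $O(N/s)$ cuts and bounded $s$-blocks, which gives
the space and the construction time. An update locates its chunk in
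$O(\tau)$ time. For each $s$, it finds its $s$-block and the size of
that block in $O(\lg\lambda)$ time, for a total of
$O(\lg^2\lambda)=O(\tau)$. A repair of $s$-blocks costs $O(\tau)$ and
is charged to $s$ updates, and $\sum_s\tau/s=O(\tau)$. A repair of
chunks builds their trees and blocks anew in $O(P\tau)$ time, and is
charged to $P$ updates.

If $t\le10$, a query scans its $m=O(m/t)$ points. Otherwise let $s$ be
the largest power of two with $10s<t$, so that $s\le P$ and $t\le20s$.
If a colour has at least $t$ points in $[a,b]$, then at least three of
its $s$-blocks meet $[a,b]$, and one of these is contained in $[a,b]$.
We list all $s$-blocks contained in $[a,b]$. There are at most
$m/s=O(m/t)$ of them. For each colour found, we count its points in
$[a,b]$ by~(\ref{eq:walk}). The terms $k/P$ add up to at most
$m/P=O(m/t)$. \qed
\end{proof}

\subsection{Two Structures for Packed Counters}

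Large thresholds require two tools for reading many counters at once.
The first has slow updates, and will be updated rarely.

\begin{lemma}\label{lem:slow}
Let $k\le2\lambda$ and $1\le h\le\lambda$. We can maintain $k$ integer
arrays $X_1,\dots,X_k$ of length $2^h$, initially zero, so that
initialization takes $\Ot(1)$ time and adding $\pm1$ to an entry takes
$\Ot(1)$ amortized time. Given $z$, all $k$ sums $\sum_{z'<z}X_j[z']$
can be found in $O(\lambda/\lg\lambda+k\lg\lambda)$ time, provided that
they are at most $N$ in absolute value.
\end{lemma}

\begin{proof}
We keep the nonzero entries of each array in a search tree that gives
range sums in $O(\lambda)$ time. For $i\ge0$ let
$\ell_i=2^i\lceil\lg\lambda\rceil$ and $F_i=2^{\ell_i}$. Let
$\Delta_0=1$, and $\Delta_i=F_i$ for $i\ge1$. Let $I=O(\lg\lambda)$ be
the least index with $\Delta_I\ge N$.

For each $i<I$, consider the trie of the array indices written with
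$\ell_i$-bit digits. It has degree at most $F_i$ and depth $\lceil
h/\ell_i\rceil\le\lambda$. An internal node counts the updates to its
range, and the nonzero counts are kept in a search tree. Whenever its
count reaches a multiple of $\Delta_i$, the node computes a
\emph{table}. For each child, the table has a packed vector whose
$j$-th field is $\lfloor s_j/\Delta_i\rfloor\bmod F_i^4$, where $s_j$ is
the sum of $X_j$ over the left siblings of that child. It also points
to the tables of those children that have one. If a node has no table
yet, neither do its descendants. Computing a table takes
$O(F_ik\lambda)$ time. As $F_i/\Delta_i\le2\lambda$, an update costs
$\Ot(1)$ amortized time.

Fix an array, and let $s$ be the sum that we want from it. Let $Y_i$ be
the total of the values $\lfloor s_j/\Delta_i\rfloor$ along the path to
$z$ in the $i$-th trie, as last computed and before reduction. A
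missing table contributes zero. Put $Y_I=0$. At each node, rounding
and the updates not yet included each cause an error of less than
$\Delta_i$. Therefore
\[
Y_0=s \qquad\text{and}\qquad |\Delta_iY_i-s|\le2\lambda\Delta_i
\quad(0\le i\le I)\enspace .
\]
Since $\Delta_{i+1}/\Delta_i\le F_i^2$ and $F_i\ge\lambda>8$, we get
\[
\bigl|Y_i-(\Delta_{i+1}/\Delta_i)Y_{i+1}\bigr|\le 2\lambda+2\lambda F_i^2\le4F_i^3<F_i^4/2\enspace .
\]
So $Y_i$ follows in constant time from $Y_{i+1}$ and $Y_i\bmod F_i^4$.

For $i=I-1,\dots,0$, we obtain these residues for all arrays by adding
the packed vectors along the path. The fields have $O(\ell_i)$ bits and
$\ell_i\le\lambda$, so this takes
$O((1+\lambda/\ell_i)(1+k\ell_i/\lambda))=O(\lambda/\ell_i+k)$ time.
Summing over $i$ proves the lemma. \qed
\end{proof}

The second tool has fast updates, but stores only small numbers. Let
$M$ be the least power of two with $M\ge2\lambda^2P$. Let
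$\ell=\lfloor(\lg\lambda)/2\rfloor$ and $B=2^{\ell}\le\sqrt{\lambda}$.
From now on, a \emph{packed list} consists of items of
$\beta=\Theta(\lg\lambda)$ bits, where $\beta$ is large enough for a
residue modulo $M$ and three integers below $\lambda^{10}$. Put
\[
g=\lfloor\lambda/(10\beta)\rfloor=\Theta(\lambda/\lg\lambda)\enspace .
\]
Consider a fixed polynomial time operation that takes at most four
lists of up to $g$ items and $O(\lg\lambda)$ further bits, and returns
$O(\lambda)$ bits. It has $N^{2/5}\lambda^{O(1)}$ possible inputs, so it
can be tabulated in $o(N)$ time at the start of the phase, and then
takes constant time. We use a constant number of such operations.

\begin{lemma}\label{lem:fast}
Suppose we are given a set of \emph{names}, which are nonnegative
integers below $\lambda^6$, a family of at most $\lambda^2$ sets of
names, and a residue $r[x,j]$ modulo $M$ for each name $x$ and $1\le
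j\le B$. In $\Ot(1)$ time we can build a structure with the following
operations, which allocate no further memory.
\begin{enumerate}
\item Add $\pm1$ to $r[x,j]$. This takes $O(1+\nu f\delta/g)$ amortized
  time if $x$ belongs to $\nu$ sets of the family.
\item Given $j$ and the index of a set $A$ of the family, output the
  packed list of pairs $(x,\sum_{j'<j}r[x,j']\bmod M)$ for $x\in A$,
  sorted by name. This takes $O(\delta(1+|A|/g))$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort each set $A$ and cut it into $\lceil|A|/g\rceil$ \emph{packets} of
at most $g$ names, stored as packed lists. A \emph{key} is a pair
$(\pi,j)$ consisting of a packet and an index $j\le B$. There are at
most $\lambda^9$ keys, and we number them lexicographically. A
\emph{message} consists of a key, a position in $\{1,\dots,g\}$ and a
sign. Its \emph{value} is the corresponding signed unit vector in
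$\mathbb{Z}_M^{g}$. Adding $\pm1$ to $r[x,j]$ sends $\nu$ messages: for
each packet $\pi$ containing $x$, one with key $(\pi,j)$ and the
position of $x$ in $\pi$. We precompute this packed list for every
$x$, $j$ and sign.

We build a tree of degree $f$ and depth $O(\delta)$ with the keys as
leaves. Each internal node has a buffer, which holds fewer than $g$
messages between operations. For each child, the node also stores the
total value of all messages that it has ever passed to the left
siblings of that child. The initial residues are included in these
totals as if they had been delivered to the leaves. The construction
takes $\Ot(1)$ time, whatever the value of $M$.

New messages are appended to the buffer of the root, at most $g$ at a
time. When a buffer has at least $g$ messages, we remove $g$ of them,
pass each to the child whose subtree has its key, update the totals,
and then treat the children in the same way. Leaves discard their
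messages. With table lookups, one such step takes $O(1)$ time per
child. Buffers never exceed $2g$ messages. A message takes part in
$O(\delta)$ steps, and each step moves $g$ messages in $O(f)$ time.
This proves the first bound.

For a key $\xi$, let $V(\xi)$ be the total value of all messages with
keys smaller than $\xi$. Such a message is either in a buffer on the
path to $\xi$, or has been passed to a left sibling of exactly one node
of that path. So $V(\xi)$ is found with $O(1)$ lookups per level. The
vector $V(\pi,j)-V(\pi,1)$ consists of the required sums for the names
in $\pi$, and one more lookup pairs them with these names. We do this
for each packet of $A$. \qed
\end{proof}

\subsection{The Tree and Its Candidates}

Choose $D\le\lambda$ so that $L=N/2^D$ lies in $[P,2P)$. Let $T$ be the
complete binary tree of height $D$. Its leaves are consecutive
intervals $[x,y)$ that partition the line, and we identify each node
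with the union of its leaves. The shape of $T$ is fixed during the
phase, but the boundaries between leaves move. They are kept in an
array and in an ordered set, and each leaf stores its number of points.
We write $T(u)$ for the subtree rooted at $u$.

A node of height $h$ with $k$ points is \emph{balanced} if
\[
\left|\frac{k}{2^hL}-1\right|\le\frac12-\frac{h}{4D}\enspace .
\]
The root is balanced throughout the phase. To \emph{redistribute} a node
is to move the boundaries inside it so that the sizes of its leaves
differ by at most one. The phase starts by redistributing the root.
Whenever an update leaves its leaf unbalanced, we redistribute the
lowest balanced ancestor of that leaf. If this ancestor has height
$h$, finding it and selecting the new boundaries takes $\Ot(2^h)$ time.

\begin{lemma}\label{lem:tree}
Between updates, each leaf has at least $P/2$ and fewer than $3P$
points. The sum of $2^h$ over all redistributions of a phase, where
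$h$ is the height of the redistributed node, is $\Ot(N/P)$.
\end{lemma}

\begin{proof}
After a balanced node is redistributed, the ratio $k/(2^hL)$ of each
proper descendant is within $1/L\le1/(8D)$ of the ratio of that node.
So every proper descendant is balanced with a margin of $1/(8D)$. In
particular all leaves are balanced between updates, which is the first
claim.

Apart from the initial one, a redistribution at height $h$ happens at a
node with an unbalanced child. That child has received at least
$2^{h-1}P/(8D)$ updates since one of its proper ancestors was last
redistributed. We charge $2^h$ to these updates, which is $O(D/P)$
each. An update is charged at most once for each height. \qed
\end{proof}

Let $v^+$ be the union of a node $v$ and its at most two neighbours of
the same height. Let $n_c(v)$ be the number of bounded chunks of
colour $c$ contained in $v^+$. If $n_c(v)\ge1$, we say that $c$ is
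\emph{active} at $v$, and that $(c,v)$ is an \emph{active pair}.

\begin{lemma}\label{lem:active}
Let $u$ be a node of height $h$.
\begin{enumerate}
\item[(a)] $\sum_c n_c(u)\le9\cdot2^h$.
\item[(b)] The node $u$ has at most $5P(n_c(u)+2)$ points of colour $c$.
\item[(c)] $n_c(v)\le n_c(u)$ for all $v\in T(u)$, and $\sum_{v\in
  T(u)}n_c(v)\le3(D+1)\,n_c(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $u^+$ has at most $9P\cdot2^h$ points, and each bounded chunk
has at least $P$ points of its own colour. For (b), all chunks of $c$
that meet $u$, except the first and last, are bounded and contained in
$u$. For (c), we have $v^+\subseteq u^+$, and a chunk lies in $v^+$ for
at most three nodes $v$ of each height. \qed
\end{proof}

Each active pair $(c,u)$ stores $n_c(u)$ and an \emph{estimate} $e$,
which is a power of two with $e/2<n_c(u)<2e$. When the pair is created,
or when this condition fails, we set $e$ to a power of two within a
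factor $\sqrt2$ of $n_c(u)$. The condition then cannot fail until
$n_c(u)$ has changed by at least $e/5$.

Let $K_0$ be the least power of two with
$K_0\ge\max\{1,\lambda/(\rho\lg f)\}$. The \emph{grade} of $c$ at a node
$u$ of height $h$ is the power of two
\[
K_c(u)=\max\{K_0,\;32\cdot2^h/e\}\enspace .
\]
Thus frequent colours have low grades. A colour of grade at most $K$
has $n_c(u)>16\cdot2^h/K$, so Lemma~\ref{lem:active}(a) gives
\begin{equation}\label{eq:few}
|\{c : K_c(u)\le K\}|<K\enspace .
\end{equation}
We can therefore give each colour of grade $K$ its own \emph{slot} at
$u$, which is an integer in $[K,2K)$. The node $u$ has an array of length
$2\max\{K_0,32\cdot2^h\}$ that maps slots to active pairs, and a list of
free slots for each grade. These arrays have total length $\Ot(N/P)$.

\begin{lemma}\label{lem:cand}
Given a threshold query with $t>20P$, we can find in $O(\tau)$ time
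internal nodes $u\ni a$ and $u'\ni b$ of the same height, equal or
adjacent, with the following property. Every colour that has at least
$t$ points in $[a,b]$ is active at both nodes, with grade at most
$\max\{K_0,3840\,m/t\}$.
\end{lemma}

\begin{proof}
Let the indices of the leaves containing $a$ and $b$ differ by $k$.
Since $m\ge t>20P$, Lemma~\ref{lem:tree} gives $6\le k\le2m/P+1\le3m/P$.
Let $h$ be least with $2^h\ge k$, so that $1\le h\le D$ and
$2^h\le6m/P$. The ancestors $u$ and $u'$ of the two leaves at height $h$
are equal or adjacent. Hence both $u^+$ and $u'^+$ contain $[a,b]$. A
colour $c$ with at least $t$ points in $[a,b]$ has at least
$t/(5P)-2\ge t/(10P)$ chunks inside $[a,b]$. Its estimate at either node
therefore exceeds $t/(20P)$, and $32\cdot2^h/e\le3840\,m/t$. \qed
\end{proof}

\subsection{Supporting Queries}

By Lemma~\ref{lem:cand}, it remains to solve the following task. Given
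an internal node $u$, a grade $K$ and a coordinate $x\in u$, we must
count, for every colour of grade $K$ at $u$, its points in $u$ to the
left of $x$. We split each count into a quotient and a remainder
with respect to $P$. Quotients change rarely and are handled by
Lemma~\ref{lem:slow}. Remainders are handled by Lemma~\ref{lem:fast}.

\paragraph{Records:}
An internal node $v$ is \emph{major} if its depth is a multiple of
$\ell$. Its \emph{branches} $v_1,v_2,\dots$ are, from left to right,
its descendants $\ell$ levels below, or its leaves if these are nearer.
There are at most $B$ branches, and each is major or a leaf. A path
from the root has $O(\lambda/\lg\lambda)=O(g)$ major nodes. A colour $c$
that is active at a major node $v$ has a \emph{record} there. For each
branch $v_j$, the record holds:
\begin{itemize}
\item integers $q_j(c,v)\ge0$ and $r_j(c,v)$, with $|r_j(c,v)|<P$, such
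  that $v_j$ has exactly $Pq_j(c,v)+r_j(c,v)$ points of colour $c$;
\item a pointer to the record of $c$ at $v_j$, if there is one;
\item a pointer to a chunk of $c$ that meets $v_j$.
\end{itemize}
The prefix sums of the $q_j$ are stored explicitly, and the $r_j$ form a
packed list of at most $B\le g$ items. So the record gives the number
of points of colour $c$ in any run of branches in constant time. The
header of $c$ points to its record at the root, if any. An active pair
$(c,u)$ points to the record of $c$ at the lowest major node on the
path from the root to $u$, which exists by Lemma~\ref{lem:active}(c).

Fix $u$ and $x$, and let $z$ be the leaf containing $x$. Let $w_0$ be
the lowest major node on the path from the root to $u$. Let
$w_1,\dots,w_p$ be the major nodes strictly below $u$ on the path to
$z$, and let $w_{p+1}=z$. Let $j_i$ be the index of $w_{i+1}$ among the
branches of $w_i$. For a colour $c$ that is active at $u$, let $p_c$ be
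the largest $i\le p$ such that $c$ is active at $w_i$. The number of
points of colour $c$ in $u$ to the left of $x$ is
\begin{equation}\label{eq:count}
\mathrm{top}_c+P\,\Phi_c+\Psi_c+\mathrm{bottom}_c\enspace ,
\end{equation}
where
\[
\Phi_c=\sum_{i=1}^{p_c}\sum_{j<j_i}q_j(c,w_i)\qquad\text{and}\qquad
\Psi_c=\sum_{i=1}^{p_c}\sum_{j<j_i}r_j(c,w_i)\enspace .
\]
Here $\mathrm{top}_c$ counts the points of colour $c$ in $u$ to the left
of $w_1$. They lie in a run of branches of $w_0$, so this term takes
constant time. The term $\mathrm{bottom}_c$ counts those in
$w_{p_c+1}$ to the left of $x$, including $x$ or not, as we wish. Either
$w_{p_c+1}$ is a leaf or $c$ is not active there, so it has at most $10P$
points of colour $c$. Given the record at $w_{p_c}$, we thus get
$\mathrm{bottom}_c$ in $O(\lg\lambda)$ time by~(\ref{eq:walk}). Note
that $0\le\Phi_c\le2N/P+\lambda B\le N$ and $|\Psi_c|<M/2$.

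For a single colour, we can evaluate~(\ref{eq:count}) \emph{directly}
in $O(\lambda)$ time by following its records. The next two structures
give $\Phi_c$, $\Psi_c$ and $p_c$ for a whole grade at once.

\paragraph{Quotients:}
Each slot of an internal node $u$ has a \emph{quotient array} $X$,
indexed by the leaves of $T(u)$. It is zero if the slot is free. If
the slot belongs to $c$, then each record of $c$ at a proper descendant
$v$ of $u$ contributes to $X$ as follows. For every branch $v_j$, it
adds $q_j(c,v)$ at the last leaf of $v_j$ and subtracts $q_j(c,v)$ at
the last leaf of $v$. The sum $\sum_{z'<z}X[z']$ includes $q_j(c,v)$
exactly when $z$ lies in a branch of $v$ to the right of $v_j$. Hence
it equals $\Phi_c$.

Let $\Lambda$ be the least power of two with $\Lambda\ge\lambda$. We
divide the slots $[K,2K)$ into runs of $\min\{K,\Lambda\}$, and store
the arrays of each run in one instance of Lemma~\ref{lem:slow}. This
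gives all the $\Phi_c$ of grade $K$ in
$O(\lambda/\lg\lambda+K\lg\lambda)$ time.

\paragraph{Short Names:}
To use Lemma~\ref{lem:fast}, we must divide the colours into groups and
give them short names. These have to agree at all the nodes $w_i$, and
a record may belong to only $O(1)$ groups.

Let $G$ be the least power of two with $G\ge\lambda^2$. A slot or grade
has \emph{tier} $y\ge1$ if it lies in $[G^{y-1},G^y)$. Slots of grade
$K$ have the same tier as $K$. Suppose that $c$ has a slot of tier at
most $y$ somewhere on the path from the root to $v$. Take the
\emph{highest} node where it does, let $k$ be the depth of that node,
and let $\sigma$ be the slot. The \emph{$y$-group} and the
\emph{$y$-name} of $c$ at $v$ are
\[
\lfloor\sigma/G^2\rfloor \qquad\text{and}\qquad kG^2+(\sigma\bmod G^2)\enspace .
\]
There are at most $\max\{1,G^{y-2}\}$ groups, and names are less than
$\lambda^6$. At a given node $v$, a group and a name determine an
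ancestor and a slot, and hence the colour. Each active pair stores its
group and name for the tier of its own slot.

\paragraph{Remainders:}
Let $c$ have a record at a major node $v$ other than the root, and let
$y_0$ be the least tier of its slots at the proper ancestors of $v$.
For $y=y_0$ and $y=y_0+1$, we make $c$ a \emph{member} of the
\emph{ledger} $\Ledger(v,y,\gamma)$, where $\gamma$ is its $y$-group.
The ledger identifies its members by their $y$-names, and has an array
that maps names to records. Each record points to its two ledgers. The
node $v$ points to $\Ledger(v,1,0)$ and $\Ledger(v,2,0)$. Other ledgers
are found in $O(\lambda)$ time in a search tree. Ledgers without
members are not stored.

For a grade $K$, we call $c$ \emph{$K$-popular} at $v$ if $K_c(u)\le K$
for more than $\mu$ proper ancestors $u$ of $v$. For every grade $K$ of
tier $y$, the ledger $\Ledger(v,y,\gamma)$ has the following sets:
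\begin{itemize}
\item the \emph{shared set} $A^*(K)$ of its $K$-popular members;
\item for each proper ancestor $u$ of $v$, the \emph{private set}
  $A(u,K)$ of its members that have $K_c(u)=K$ and are not $K$-popular.
\end{itemize}
There are at most $\lg G=O(\lg\lambda)$ shared sets and $D\lg
G\le\lambda^2$ private sets. The ledger stores the remainders
$r_j(c,v)$ of its members in two instances of Lemma~\ref{lem:fast}. The
instance for the private sets has degree $f$. The instance for the
shared sets has degree $\lfloor\lambda^{1/4}\rfloor$, so that its
parameter $\delta$ is constant. A ledger can be built in $\Ot(1)$ time.

\begin{lemma}\label{lem:popular}
At most $\lambda K/\mu$ colours are $K$-popular at $v$. A member of a
ledger lies in at most $\mu$ of its private sets. Adding $\pm1$ to a
remainder in a ledger takes $O(1+\mu f\delta/g)$ amortized time.
\end{lemma}

\begin{proof}
By~(\ref{eq:few}), there are at most $DK$ pairs $(c,u)$ such that $u$ is
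a proper ancestor of $v$ and $K_c(u)\le K$. This proves the first claim.

The private sets containing $c$ belong to distinct ancestors, because
$c$ has one grade at each node. Let $K$ be the largest grade among these
sets. All of these ancestors have $K_c(u)\le K$, and $c$ is not
$K$-popular. So there are at most $\mu$ of them.

Lemma~\ref{lem:fast} now gives the stated time for the private sets.
For the shared sets it gives $O(1+\lambda^{1/4}\lg\lambda/g)=O(1)$. \qed
\end{proof}

\begin{lemma}\label{lem:grade}
Given $u$, $x$, $z$ and a power of two $K\ge K_0$, we can
evaluate~(\ref{eq:count}) for all colours of grade $K$ at $u$ in
$O(K\rho)$ time.
\end{lemma}

\begin{proof}
We read these colours from the slots $[K,2K)$ of $u$, and get their
values $\Phi_c$ from the quotient arrays. Let $y$ be the tier of $K$.

Call one of these colours \emph{exceptional} if it has a slot of tier
at most $y-2$ on the path from the root to $z$. There are none if
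$y\le2$. If $y\ge3$, the path has at most $(D+1)G^{y-2}\le(D+1)K/G$ such
slots. We scan them and evaluate~(\ref{eq:count}) directly for each
exceptional colour, in $O(\lambda^2K/G)=O(K)$ time in all.

Let $c$ be one of the remaining colours, and let $1\le i\le p_c$. The
least tier of the slots of $c$ at the proper ancestors of $w_i$ is at
most $y$, because of $u$, and is at least $y-1$. So $c$ is a member of a
ledger of tier $y$ at $w_i$. The highest node where $c$ has a slot of
tier at most $y$ is $u$ or an ancestor of $u$. Hence $c$ has the same
$y$-group $\gamma$ and the same $y$-name at $w_i$ as at $u$. In
$\Ledger(w_i,y,\gamma)$ it belongs to exactly one of $A(u,K)$ and
$A^*(K)$. For $i>p_c$, the colour $c$ is not a member of
$\Ledger(w_i,y,\gamma)$. No other colour has the name of $c$ in any of
these ledgers, since the group and name specify a slot that $c$ owns.

We distribute the remaining colours by group and sort each group by
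name. A group has at most $\lambda^6$ colours, so this takes
$O(K\lg\lambda)$ time. For each nonempty group $\gamma$ we form a packed
list $E_\gamma$ of triples $(\mathit{name},\mathit{sum},\mathit{last})$,
with $\mathit{sum}=\mathit{last}=0$. For $i=1,\dots,p$, we query
$\Ledger(w_i,y,\gamma)$, if it exists, with the index $j_i$ and each of
the sets $A(u,K)$ and $A^*(K)$. We merge each answer into $E_\gamma$ as
follows. If a name occurs in both lists, its value is added to
$\mathit{sum}$ modulo $M$, and $\mathit{last}$ becomes $i$. One lookup
does this for a run of $g$ items from each list, after which we discard
a run whose last name is smallest. So merging lists of total length $k$
takes $O(1+k/g)$ time.

By the previous paragraphs, the triple of $c$ ends with
$\mathit{sum}=\Psi_c\bmod M$ and $\mathit{last}=p_c$. The residue
determines $\Psi_c$. We get the record of $c$ at $w_{p_c}$ in constant
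time from the ledger visited there, or from the pair $(c,u)$ if
$p_c=0$. Then~(\ref{eq:count}) takes $O(\lg\lambda)$ more time per
colour.

It remains to bound the time for one value of $i$. If $y\le2$ there is
one group, and its ledger is found in constant time. Otherwise there
are at most $K/G$ groups, and each ledger is found in $O(\lambda)$ time.
Summed over the groups, the lists $E_\gamma$ and the sets $A(u,K)$ have
size $O(K)$ by~(\ref{eq:few}). The sets $A^*(K)$ have total size at
most $\lambda K/\mu$ by Lemma~\ref{lem:popular}. The time is therefore
\[
O\left(\delta+\frac{K\lambda}{G}+\frac{K\delta}{g}+\frac{K\lambda}{\mu g}\right)\enspace .
\]
We have $p=O(g)$, $g\delta=O(\lambda/\lg f)$ and $\delta=O(\lg\lambda)$.
So the whole procedure takes $O(\lambda/\lg f+K\rho)$ time, and this is
$O(K\rho)$ because $K\ge K_0$. \qed
\end{proof}

\begin{lemma}\label{lem:query}
Every threshold query takes $O(\tau+\lambda/\lg f+\rho\,m/t)$ time.
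\end{lemma}

\begin{proof}
We compute $m$ from the ordered set. If $t\le20P$ we use
Lemma~\ref{lem:small}. Otherwise we find $u$ and $u'$ by
Lemma~\ref{lem:cand}. We apply Lemma~\ref{lem:grade} to every grade up
to $\max\{K_0,3840\,m/t\}$, counting the points of $u$ before $a$ and the
points of $u'$ up to and including $b$. If $u\ne u'$, we also count the
points of $u$ up to and including its last point. For a colour that
appears in all of these counts, they give its exact frequency in
$[a,b]$, and we report it if this is at least $t$. By
Lemma~\ref{lem:cand} no answer is missed. The grades are powers of two,
so the time is $O(\tau+\rho(K_0+m/t))$. Finally, $\rho
K_0=O(\rho+\lambda/\lg f)$ and $m/t\ge1$. \qed
\end{proof}

\subsection{Supporting Updates}

To insert or delete a point of colour $c$, we first update the ordered
sets, the linked list, and its chunk and blocks. We then locate its
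leaf and change the size of that leaf. Next we follow the records of
$c$ from the root towards the leaf. In each record, and in its ledgers,
we add $\pm1$ to the remainder of the branch containing the point.
There are $O(g)$ records on the way. By Lemmas~\ref{lem:small}
and~\ref{lem:popular}, these steps take amortized time
\begin{equation}\label{eq:update}
O(\tau+g(1+\mu f\delta/g))=O(\tau+\mu f\delta)\enspace .
\end{equation}

Afterwards, a remainder may have reached $\pm P$, a chunk may need
repair, and the leaf may be unbalanced. We handle these events in this
order. By \emph{maintenance} we mean all the work that they cause on
$T$ and the data stored in it, together with the construction of $T$ at
the start of the phase. The repair of the chunks themselves is already
paid for by Lemma~\ref{lem:small}.

\begin{lemma}\label{lem:update}
Maintenance takes $\Ot(N/P)$ time per phase. For a large enough
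constant $C$ this is $O(N)$, and $T$ with all its data occupies $O(N)$
space.
\end{lemma}

\begin{proof}
We keep the active pairs in a search tree. A record can be created and
linked to its parent in $\Ot(1)$ time, using $O(B)$ rank and predecessor
queries on the points and chunks of its colour. In a new record we
choose $|r_j|\le P/2$. Maintenance never scans the points of a leaf or
a chunk.

\smallskip\noindent\emph{Attaching and detaching.}
To \emph{attach} an active pair $(c,v)$ is to compute its group, its name
and its pointer to a record. If $v$ is major, attaching also adds the
contributions of the record to the quotient arrays of $c$ at the proper
ancestors of $v$, and enters $c$ in its ledgers, which are rebuilt. To
\emph{detach} the pair is to withdraw these contributions and
memberships, again rebuilding the ledgers. The contributions and
memberships depend only on the record and on the slots of $c$ at the
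ancestors of $v$. They therefore stay correct under a change of the slot
of $c$ at $u$, if we detach all pairs of $c$ in $T(u)$ before the change
and attach them afterwards.

By Lemma~\ref{lem:active}(b), $\sum_jq_j(c,v)=O(n_c(v)+B)$. Each unit of
this sum causes at most $2D$ updates in Lemma~\ref{lem:slow}. So
attaching or detaching $(c,v)$ takes $\Ot(n_c(v))$ amortized time. By
Lemma~\ref{lem:active}(c), all pairs of $c$ in $T(u)$ can be found by a
traversal from $u$, and attached or detached, in $\Ot(n_c(u))$ amortized
time. In the middle of an update one chunk or leaf may be off its size
bounds by one point, which affects neither these estimates
nor~(\ref{eq:few}).

\smallskip\noindent\emph{Overflow of a remainder.}
If $r_j(c,v)=\pm P$, we set it to zero and add $\pm1$ to $q_j(c,v)$. We
recompute the prefix sums, make at most $2D$ updates to quotient arrays,
and rebuild the ledgers of the record. This takes $\Ot(1)$ amortized
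time. The remainder has changed at least $P/2$ times since it was
created or last reset. A phase changes remainders $O(N\lambda)$ times,
so the total cost is $\Ot(N/P)$.

\smallskip\noindent\emph{Repair of chunks.}
A repair removes and creates $O(1)$ chunks of a colour $c$. So it
changes $n_c(v)$ by $O(1)$, at $O(1)$ nodes of each height, and these
nodes are found in $\Ot(1)$ time from the endpoints of the chunks. Call
such a node \emph{touched} if $c$ becomes active there, ceases to be
active there, or needs a new estimate there. We detach all pairs of
$c$ in the subtrees of touched nodes. We then update the numbers
$n_c(v)$, and at touched nodes we release slots, set estimates, assign
slots, and create or remove records. Finally we attach all active pairs
of $c$ in these subtrees.

A touched node $v$ costs $\Ot(k)$, where $k$ is the larger of the old and
new values of $n_c(v)$. If one of the two is zero, then $k=O(1)$.
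Otherwise $k=O(e)$ for the old estimate $e$, and repairs have changed
$n_c(v)$ by at least $e/5$ since $e$ was set. (The only other event that
changes $n_c(v)$ is a redistribution, which creates the pair anew.) The
$O(N/P)$ repairs of a phase change all the numbers $n_c(v)$ by
$O(\lambda N/P)$ in total. So touched nodes cost $\Ot(N/P)$.

We must also replace pointers to a removed chunk $Z$. If the record of
$c$ at $v$ has one, then the interval $v^+$ meets $Z$, and before the
repair it contained a bounded chunk of $c$. That chunk is equal to $Z$
or disjoint from it. In both cases the closure of $v^+$ contains a
finite endpoint of $Z$. This leaves $O(1)$ nodes of each height, and we
recompute the chunk pointers in their records for $c$ in $\Ot(1)$ time.

\smallskip\noindent\emph{Redistribution.}
Suppose that $u$, of height $h$, is to be redistributed. Let $w$ be the
lowest major node on the path from the root to $u$, so that its height is
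less than $h+\ell$. Let $U$ be the set of nodes in the subtrees of $w$ and
of its at most two neighbours. Only proper descendants of $u$ change
as intervals. So $U$ contains every node $v$ for which $v^+$ changes,
and every major node with a branch that changes.

We detach and discard all active pairs and records at nodes of $U$, and
then move the boundaries. For each $v\in U$ we list the bounded chunks
contained in $v^+$. For this purpose we keep the bounded chunks of all
colours in one more interval set, at a cost of $O(\tau)$ per repair. From
these lists we create the active pairs, with their estimates, slots and
records, and then attach them. By Lemma~\ref{lem:active}(a),
\[
\sum_{v\in U}\Bigl(1+\sum_cn_c(v)\Bigr)=O(\lambda2^{h+\ell})=\Ot(2^h)
\]
both before and after the change. So the cost is $\Ot(2^h)$, and
Lemma~\ref{lem:tree} bounds the total by $\Ot(N/P)$. The construction of
$T$ consists of setting up $\Ot(N/P)$ empty slots and quotient arrays,
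and redistributing the root.

\smallskip
We have shown that maintenance takes $O(\lambda^{\kappa}N/P)$ time for
some $\kappa$ that is independent of $C$. We choose
$C=\max\{2,\kappa\}$, and the time becomes $O(N)$. Only maintenance
allocates memory for $T$ and its data. So they occupy $O(N)$ words,
even if nothing is freed until the phase ends. \qed
\end{proof}

Starting a phase takes $O(N\tau)$ time, which is $O(\tau)$ for each
update of the preceding phase. Together with~(\ref{eq:update}) and
Lemmas~\ref{lem:small}, \ref{lem:query} and~\ref{lem:update}, this
proves the following trade-off.

\begin{theorem}\label{thm:tradeoff}
Suppose that ordered sets and interval sets have operation time
$O(\tau)$, where $\lg n/\lg\lg n\le\tau\le\lg n$. For parameters $2\le
f\le\lg^{1/4}n$ and $1\le\mu\le\lg n$, there is an $O(n)$ space data
structure with
\[
\text{amortized update time } O\left(\tau+\frac{\mu f\lg\lg n}{\lg f}\right)
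\text{ and query time }
O\left(\tau+\frac{\lg n}{\lg f}+\frac1\alpha\left(\lg\lg n+\frac{\lg n}{\mu}\right)\right) .
\]
A query may specify any $\alpha\in(0,1)$, and it reports the
$\alpha$-majorities of its range with their frequencies.
\end{theorem}

Taking $\tau=\lambda$, $f=2$ and $\mu=\lfloor\lambda/\lg\lambda\rfloor$
gives our main result.

\begin{theorem}\label{thm:main}
A set of $n$ coloured points on a line can be maintained
deterministically in $O(n)$ space, with $O(\lg n)$ amortized time per
insertion or deletion, so that for any range and any $\alpha\in(0,1)$
given at query time, the $\alpha$-majorities of the range and their
frequencies are reported in $O(\lg n+(\lg\lg n)/\alpha)$ time.
\end{theorem}

\section{\label{sec:int}Faster Operations for Integer Coordinates}

Now let coordinates and colours be integers that fit in a word.
P\u{a}tra\c{s}cu and Thorup~\cite{PT14} maintain $n$ integers in linear
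space, with insertion, deletion, predecessor, rank and selection in
$O(\lg n/\lg\lg n)$ time. Willard~\cite{W00} maintains $n$ planar points
with integer coordinates in linear space, with $O(\lg n/\lg\lg n)$
update time, and reports the $k$ points of a three-sided range in $O(\lg
n/\lg\lg n+k)$ time. Both structures are deterministic. The second
yields an interval set: we store $[x,y)$ as the point $(x,y)$, breaking
ties by colour, and ask for the points with $x\ge a$ and $y\le b$. So
Theorem~\ref{thm:tradeoff} holds with $\tau=\lg n/\lg\lg n$.

\begin{theorem}\label{thm:int}
Let $\varepsilon>0$ be a constant. For $n$ points on a line with integer
coordinates and colours, each of the following is achievable in $O(n)$
space, with $\alpha\in(0,1)$ given at query time:
\begin{enumerate}
\item[(a)] amortized update time $O(\lg n/\lg\lg n)$ and query time
  $O(\lg n/\lg\lg n+(\lg^{\varepsilon}n)/\alpha)$;
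\item[(b)] amortized update time $O(\lg n/\lg\lg n)$ and query time
  $O(\lg n+(\lg\lg n)^2/\alpha)$;
\item[(c)] amortized update time $O(\lg^{1+\varepsilon}n)$ and query time
  $O(\lg n/\lg\lg n+(\lg\lg n)/\alpha)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1/4$. In Theorem~\ref{thm:tradeoff},
take $f=\lfloor\lambda^{\varepsilon/2}\rfloor$ and
$\mu=\lfloor\lambda^{1-\varepsilon}\rfloor$ for (a). Take $f=2$ and
$\mu=\lfloor\lambda/\lg^2\lambda\rfloor$ for (b). Take
$f=\lfloor\lambda^{\varepsilon}\rfloor$ and
$\mu=\lfloor\lambda/\lg\lambda\rfloor$ for (c). \qed
\end{proof}

For $\varepsilon<1$, part (a) has a smaller update time
than~\cite[Theorem~2]{EHMN16} for every $\alpha$, including constants.
Its query time is never larger, and is smaller whenever $\alpha=o(1)$.

\section{\label{sec:dim}Points in Higher Dimensions}

In $d$ dimensions a query range is an axis-parallel box. For fixed
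$\alpha$, Elmasry~\etal~\cite[Theorem~3]{EHMN16} obtained $O((\lg^d
n)/\alpha)$ query and amortized update time in $O(n\lg^{d-1}n)$ space.
We follow their plan of extracting, filtering and verifying
candidates. Since Theorem~\ref{thm:main} reports frequencies, our
filter needs no additional data structure.

\begin{theorem}
For constant $d\ge2$, a set of $n$ coloured points in $d$ dimensions can
be maintained in $O(n\lg^{d-1}n)$ space and $O(\lg^dn)$ amortized update
time, so that range $\alpha$-majority queries take $O((\lg^dn)/\alpha)$
time for any $\alpha\in(0,1)$ given at query time.
\end{theorem}

\begin{proof}
We use a dynamic range tree~\cite{WL85} on the first $d-1$ coordinates.
Each of its canonical subsets is stored by its last coordinate, with
ties broken consistently, in the structure of Theorem~\ref{thm:main}.
This multiplies the space and the amortized update time by
$O(\lg^{d-1}n)$. For each colour we also keep a $d$-dimensional range
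tree, which counts its points in a box in $O(\lg^dn)$ time. These trees
obey the same space and update bounds.

The $m$ points of a query box are partitioned into $O(\lg^{d-1}n)$
one-dimensional ranges. We query each of them with threshold
$\alpha/2$, in $O((\lg^dn)/\alpha)$ time in all, and add up the reported
frequencies by colour. The total for a colour misses at most $\alpha
m/2$ of its points, so it exceeds $\alpha m/2$ for every
$\alpha$-majority. The totals add up to at most $m$, so fewer than
$2/\alpha$ colours pass this test. We count each of these exactly in its
own range tree. \qed
\end{proof}

\section{\label{sec:array}Dynamic Arrays}

Here the colours are the entries of an array. An update inserts,
deletes or changes the entry at a given position, and a query range is
given by two positions.

\begin{theorem}\label{thm:array}
An array of $n$ colours can be maintained in $O(n)$ space and $O(\lg n)$
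amortized update time, so that range $\alpha$-majority queries take
$O(\lg n+(\lg\lg n)/\alpha)$ time for any $\alpha\in(0,1)$ given at query
time.
\end{theorem}

\begin{proof}
We keep the entries in the order maintenance structure of Dietz and
Sleator~\cite{DS87}. It uses linear space, and takes constant time to
insert an element next to a given one or to compare two elements. A
balanced tree with subtree sizes finds the element at a given position
in $O(\lg n)$ time. We use the elements as coordinates in
Theorem~\ref{thm:main}, which only compares them. A deleted element may
still be the endpoint of a chunk, block or leaf, so it stays in the
order maintenance structure until the phase ends. This adds $O(n)$
space. A change of colour is a deletion followed by an insertion. \qed
\end{proof}

The query time of~\cite{GHN20} remains smaller when $1/\alpha=o(\lg\lg
n)$, and that structure is compressed, whereas ours is not.

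\section{Conclusions}

Dynamic range majority can be supported for all thresholds at once with
the same asymptotic space and amortized update time as a balanced
search tree. A query costs one search, plus $O(\lg\lg n)$ time for each
of $O(1/\alpha)$ candidates. When coordinates can only be compared, the
update time is optimal, and so is the query time for
$1/\alpha=O(\lg n/\lg\lg n)$. We prove no lower bound for the factor
$\lg\lg n$ at smaller thresholds.

Two further improvements are not achieved here. Our update bounds are
amortized rather than worst case. Also, for integer coordinates we
obtain $O(\lg n/\lg\lg n)$ update time and $O(\lg n/\lg\lg n+(\lg\lg
n)/\alpha)$ query time only with different choices of parameters, and we
do not know whether one structure can have both.

\end{document}
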